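\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\qed}{\hfill $\Box$}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\title{Maximum Weight Independent Set in $l$Claw-Free Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Maximum Weight Independent Set (MWIS) problem is NP-hard in general but
polynomial for claw-free graphs. Brandst\"adt and Mosca \cite{BraMos2018}
extended the latter result to graphs with no induced disjoint union of $l$ claws,
for every fixed $l$. They cover all independent sets by polynomially many
claw-free sets, using dynamic programming along a vertex ordering and a case
analysis with fourteen configurations.

We give a short proof that needs neither of these. It rests on one count: if a
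maximal claw-free set contains all but one vertex of an independent set $I$, then
the closed neighborhood of some claw contains at most seven vertices of $I$.

A separate refinement gives the time bound ${\cal O}(n^{7l-5}\log n)$. For
claw+claw-free graphs this is ${\cal O}(n^9\log n)$, in place of
${\cal O}(n^{10})$.
\end{abstract}

\section{Introduction}

Graphs are finite, simple and possibly empty, and $n$ is the number of vertices
of the input graph $G$. For $U\subseteq V(G)$, we write $G[U]$ for the subgraph
induced by $U$, and $N[U]$ for the set of vertices that lie in $U$ or have a
neighbor in $U$. We put $N(U)=N[U]\setminus U$, and call
$A(U)=V(G)\setminus N[U]$ the {\em anti-neighborhood} of $U$. A set of vertices
is {\em independent} if no edge joins two of them.

A graph is {\em $F$-free} if it has no induced copy of $F$. Disjoint union is
written $+$, and $lF$ stands for $F+\cdots+F$ with $l\ge1$ terms. The {\em claw}
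is the star $K_{1,3}$, with one {\em center} and three {\em leaves}. By a
{\em claw of $G$} we mean the vertex set of an induced copy of it. A set
$H\subseteq V(G)$ is {\em claw-free} if it contains no claw of $G$, and
{\em maximal claw-free} if, in addition, no proper superset is claw-free.

In the {\em Maximum Weight Independent Set} ({\em MWIS}) problem, the vertices
carry weights and an independent set of largest total weight is sought. Alekseev
\cite{Aleks1983} showed that MWIS is NP-hard for $F$-free graphs unless every
component of $F$ is a path or a subdivided claw. All remaining cases can be solved
in quasi-polynomial time \cite{GarEtAl2024}, but only a few are known to be
polynomial; see \cite{ChuRza2026} for the present state. One of them is the claw,
by work going back to Minty \cite{Minty1980} and Sbihi \cite{Sbihi1980}; see also
\cite{NakTam2001}. We use this result in the following form.

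\begin{theo}\label{theo:claw}{\bf \cite{NobSas2021}}
A maximum weight independent set of a claw-free graph can be found in time
${\cal O}(n^2\log n)$. \qed
\end{theo}

Brandst\"adt and Mosca \cite{BraMos2018} proved that MWIS is polynomial for
$l$claw-free graphs for every fixed $l$, by a reduction to the case $l=1$. Their
theorem contains the earlier ones for $lK_2$-free graphs
\cite{Aleks1991,BalYu1989,Farbe1989}, for $K_2$+claw-free graphs
\cite{LozMos2005}, and for $2P_3$-free graphs \cite{LozMos2012}. General
reductions from $lF$-free to $F$-free graphs have been found since
\cite{GalEtAl2026,GarLok2020,NikRza2026}. These take quasi-polynomial time, so
they do not yield the theorem of \cite{BraMos2018}.

In this note we give a short proof of that theorem. As in \cite{BraMos2018}, the
only outside result needed is Theorem~\ref{theo:claw}. Section~\ref{sec:farber}
recalls the earlier approach and says what we take from it.
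Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:time}, which is
not needed for polynomiality, improves the time bound.

\section{Farber's Approach and Good Claw-Free Families}\label{sec:farber}

Farber \cite{Farbe1989} proved that $2K_2$-free graphs have only ${\cal O}(n^2)$
maximal independent sets. Lozin and Mosca \cite{LozMos2005,LozMos2012} adapted
his argument to classes where this number can be exponential, by listing simple
induced subgraphs that contain all independent sets. For $lP_3$-free graphs this
is done in \cite{GalEtAl2025,Lozin2017}. For claws, the corresponding notion is
the following.

\begin{defi}{\bf \cite{BraMos2018}}
A family ${\cal S}$ of subsets of $V(G)$ is a {\em good claw-free family} of $G$
if
\begin{enumerate}
\item[$(i)$] its members are claw-free,
\item[$(ii)$] every independent set of $G$ is a subset of a member, and
\item[$(iii)$] its size and the time to construct it are polynomial in $n$.
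\end{enumerate}
\end{defi}

Brandst\"adt and Mosca order the vertices as $v_1,\ldots,v_n$ and maintain such a
family for each graph $G[\{v_1,\ldots,v_i\}]$. When $v_i$ cannot be added to a
member, they show that a claw through $v_i$ and its neighbors in the independent
set lead to one of fourteen configurations. They then recurse on the
anti-neighborhood of that configuration.

From their proof we keep the definition above, the recursion on
anti-neighborhoods, and the observation that a vertex of a claw-free graph has at
most two neighbors in an independent set. We make two changes. First, the
configurations are not classified, because only their size matters. Second, the
members are enlarged to {\em arbitrary} maximal claw-free sets. Maximality alone
then supplies the claw we need, so the ordering and the $n$ intermediate families
disappear. Greedy completion is a familiar device in the enumeration of maximal
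independent sets; see, e.g., \cite{JohYanPap1988}.

\section{Independent Sets in $l$Claw-Free Graphs}\label{sec:main}

\subsection{A Basic Lemma}

\begin{lemm}\label{lemm:basic}
Let $H$ be a maximal claw-free set of a graph $G$, and let $I$ be an independent
set with $I\setminus H=\{v\}$. Then $G$ has a claw $K$ with $|I\cap N[K]|\le 7$.
\end{lemm}

\noindent{\bf Proof.}
By maximality, $H\cup\{v\}$ contains a claw $K=\{v,a,b,c\}$, where $a,b,c\in H$.
Since $I$ is independent, $I\cap N[v]=\{v\}$. Since $H$ is claw-free, each of
$N[a]$, $N[b]$, $N[c]$ contains at most two vertices of the independent set
$I\setminus\{v\}\subseteq H$. Hence $|I\cap N[K]|\le 1+3\cdot2$. \qed

\subsection{MWIS for $l$Claw-Free Graphs}

\noindent{\bf Algorithm Cover$(l)$}\\
{\bf Input:} An $l$claw-free graph $G$.\\
{\bf Output:} A good claw-free family ${\cal S}$ of $G$.

\begin{itemize}
\item[(1)] If $l=1$, return $\{V(G)\}$. Otherwise set ${\cal S}:=\{\emptyset\}$.
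\item[(2)] For each claw $K$ and each independent set $T$ with $|T|\le7$, run
Cover$(l-1)$ on $G[A(K\cup T)]$, and add $T\cup F$ to ${\cal S}$ for each set $F$
that it returns.
\item[(3)] Enlarge each member of ${\cal S}$ greedily to a maximal claw-free set
of $G$, and return ${\cal S}$.
\end{itemize}

The recursive calls are legitimate: an induced $(l-1)$claw in $G[A(K\cup T)]$
would form an induced $l$claw together with $K$.

\begin{lemm}\label{lemm:cover}
For every fixed $l\ge1$, Algorithm Cover$(l)$ returns a good claw-free family of
its input graph.
\end{lemm}

\noindent{\bf Proof.}
We use induction on $l$. The case $l=1$ is clear, so let $l\ge2$.

$(i)$: In step (2), $F$ is claw-free and the vertices of $T$ are isolated in
$G[T\cup F]$. So $T\cup F$ is claw-free, and step (3) can be carried out.

$(ii)$: Suppose that $I$ is a smallest independent set contained in no member of
the output ${\cal S}$. As ${\cal S}$ has a member, $I\ne\emptyset$. Pick
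$v\in I$. Some $H\in{\cal S}$ contains $I\setminus\{v\}$, and then
$I\setminus H=\{v\}$. By Lemma~\ref{lemm:basic}, there is a claw $K$ such that
$T:=I\cap N[K]$ has at most seven vertices. The set $I\setminus T$ avoids $N[K]$
by definition, and it avoids $N[T]$ because $I$ is independent. So it is an
independent set of $G[A(K\cup T)]$, and by induction it lies in a set $F$
returned for the pair $(K,T)$. Thus $I\subseteq T\cup F$, a contradiction.

$(iii)$: There are ${\cal O}(n^{11})$ pairs $(K,T)$, so by induction step (2)
creates ${\cal O}(n^{11(l-1)})$ members in polynomial time. To enlarge a member,
scan the vertices once and add each vertex that creates no claw. This takes time
${\cal O}(n^4)$ per member. \qed

\medskip

\noindent{\bf Algorithm MWIS$(l)$}\\
{\bf Input:} An $l$claw-free graph $G$ with vertex weights.\\
{\bf Output:} A maximum weight independent set of $G$.

\begin{itemize}
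\item[(1)] Obtain ${\cal S}$ from Cover$(l)$.
\item[(2)] Apply Theorem~\ref{theo:claw} to $G[H]$ for every $H\in{\cal S}$, and
return the heaviest set found.
\end{itemize}

\begin{theo}\label{theo:main}
For every fixed $l$, Algorithm MWIS$(l)$ solves the MWIS problem for
$l$claw-free graphs in polynomial time.
\end{theo}

\noindent{\bf Proof.}
By Lemma~\ref{lemm:cover}, the family ${\cal S}$ is good.
{\em Correctness}: By $(i)$, Theorem~\ref{theo:claw} applies to every member, and
by $(ii)$, some member contains an optimal solution.
{\em Time bound}: By $(iii)$, step (1) is polynomial and step (2) consists of
polynomially many polynomial-time calls. \qed

\medskip

Lemmas~\ref{lemm:basic} and~\ref{lemm:cover} hold with the same proofs for any
fixed star $K_{1,t}$, $t\ge2$, in place of the claw, with $1+t(t-1)$ in place of
$7$ and the exponents adjusted accordingly. For $t=2$ this gives the families for
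$lP_3$-free graphs of \cite{GalEtAl2025,Lozin2017,LozMos2012}.

\section{A Better Time Bound}\label{sec:time}

For claw+claw-free graphs, \cite{BraMos2018} gives a family of ${\cal O}(n^7)$
members and the time bound ${\cal O}(n^{10})$. We now obtain the same number of
members and a smaller time bound. Let Cover$^*(l)$ be Cover$(l)$ with the
following two restrictions, which also apply in all recursive calls.

\begin{itemize}
\item Step (2) uses only the pairs $(K,T)$ with $|K\cup T|\le7$.
\item Step (3) enlarges only the empty set and the members coming from pairs in
which $T$ is the set of leaves of $K$. We call the resulting members
{\em enlarged}. All other members are returned as they are.
\end{itemize}

As before, all members are claw-free.

\begin{lemm}\label{lemm:star}
Every independent set of an $l$claw-free graph $G$ is contained in a set returned
by Cover$^*(l)$.
\end{lemm}

\noindent{\bf Proof.}
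We use induction on $l$ and may assume $l\ge2$. Let $J$ be an independent set,
let $K$ be a claw with $|J\cap N(K)|\le3$, and put $T:=J\cap N[K]$. Then
$|K\cup T|\le7$ and $J\setminus T\subseteq A(K\cup T)$. By induction, $J$ lies in
a member coming from $(K,T)$. This gives two facts.

\begin{itemize}
\item[(a)] If some claw $K$ satisfies $|J\cap N(K)|\le3$, then $J$ lies in a
member.
\item[(b)] If some vertex has exactly three neighbors in $J$, then $J$ lies in an
enlarged member. (Let $K$ consist of that vertex and these three neighbors; then
$T$ is the set of leaves.)
\end{itemize}

Now let $I$ be an independent set. Choose a largest subset $J\subseteq I$ that
lies in an enlarged member, say $H$. If $J=I$ we are done, so let
$v\in I\setminus J$. Then $v\notin H$, and $H\cup\{v\}$ contains a claw $K$ with
$v\in K$.

Every $x\in H$ has at most two neighbors in $I$. Indeed, $x$ has at most two in
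$J$. If it had more in $I$, it would have exactly three in some set $J'$ with
$J\subset J'\subseteq I$, and (b) would contradict the choice of $J$.

If $v$ is the center of $K$, then each leaf has at most one neighbor in
$I\setminus\{v\}$, so $|I\cap N(K)|\le3$. Otherwise, let $b$ be the center and let
$v,a,c$ be the leaves. Then $b$ has at most one neighbor in $I\setminus\{v\}$. If
each of $a,c$ has at most one neighbor in $I\setminus N[b]$, then again
$|I\cap N(K)|\le3$. If, say, $a$ has two neighbors $s,s'\in I\setminus N[b]$, then
$K'=\{a,b,s,s'\}$ is a claw. Only neighbors of $b$ can belong to $I\cap N(K')$, so
$|I\cap N(K')|\le2$. In every case, (a) applies to $I$. \qed

\begin{theo}
For every fixed $l$, Cover$^*(l)$ returns ${\cal O}(n^{7(l-1)})$ sets in time
${\cal O}(n^{7l-6})$. Hence MWIS can be solved for $l$claw-free graphs in time
${\cal O}(n^{7l-5}\log n)$.
\end{theo}

\noindent{\bf Proof.}
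We keep one adjacency matrix, pass induced subgraphs as lists of vertices, and
allow repeated members. For $l=1$ the bounds on Cover$^*(l)$ are clear. For
$l\ge2$ there are ${\cal O}(n^7)$ pairs $(K,T)$. By induction, each of them yields
${\cal O}(n^{7(l-2)})$ members in time ${\cal O}(n^{7(l-2)+1})$. Only
${\cal O}(n^4)$ pairs yield members that are enlarged, at a cost of
${\cal O}(n^4)$ per member. So steps (2) and (3) both take time
${\cal O}(n^{7(l-2)+8})={\cal O}(n^{7l-6})$.

By Lemma~\ref{lemm:star}, Algorithm MWIS$(l)$ stays correct with Cover$^*(l)$ in
its first step. Its second step then takes time
${\cal O}(n^{7(l-1)}\cdot n^2\log n)$. \qed

\begin{coro}
MWIS can be solved for claw+claw-free graphs in time ${\cal O}(n^9\log n)$. \qed
\end{coro}

\end{document}
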